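# Abelian backward orbits via a Frobenius lift and polynomial growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji, Song and Xie classified the polarized endomorphisms over number fields having a Zariski dense backward orbit that generates a virtually abelian extension. We give a shorter proof of their theorem in every dimension. Liouville's inequality shows that Frobenius at one large prime lifts to an endomorphism of the variety itself. A ramification count then gives an invariant orbifold. Its fundamental group has polynomial growth, and the Albanese map identifies a finite cover with a torus torsor over an abelian variety.

## 1 Introduction

An endomorphism $f$ of a normal projective variety $X$ is *$d$-polarized*, for an integer $d\ge2$, if $f^*L\simeq L^{\otimes d}$ for some ample $L$. Suppose that $X$, $f$ and a point $\alpha$ are defined over a number field $K$. Put
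$$f^{-\infty}(\alpha)=\bigcup_{k\ge0}f^{-k}(\alpha),\qquad K_\infty(f,\alpha)=K\big(f^{-\infty}(\alpha)\big).$$
The point $\alpha$ is *non-exceptional* if $f^{-\infty}(\alpha)$ is Zariski dense.

For polynomials on $\mathbb P^1$, Andrews and Petsche [AP20] conjectured that such a point gives an abelian extension only in the cyclotomic examples coming from power and Chebyshev maps. The results closest to this paper are the following.

1. Ferraguti, Ostafe and Zannier [FOZ24] reduced the conjecture to postcritically finite maps and proved it over $\mathbb Q$.
2. Ferraguti and Pagano [FP26] proved it in general, using equidistribution and the classification of periodic curves in $\mathbb P^1\times\mathbb P^1$.
3. Ji, Song and Xie [JSX26] proved it independently and extended it to all polarized endomorphisms. We know of no other proof of their theorem.

### 1.1 Main results

#### Exceptional maps

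The next two definitions are those of [JSX26].

**Definition 1.1.** An *AT-variety* is a torsor $\pi:Y\to A$ under a torus $T$ over an abelian variety $A$. Either group may be trivial. A *$d$-lift* is an endomorphism $\psi$ of $Y$ that covers a $d$-polarized isogeny $\psi_A$ of $A$ and satisfies $\psi(t\cdot y)=t^d\cdot\psi(y)$.

**Definition 1.2.** A $d$-polarized map $f$ is *exceptional* if, over $\overline{\mathbb Q}$, there are an integer $l\ge1$, an AT-variety $Y\to A$, a $d^l$-lift $\psi$, and a finite morphism $h$ from $Y$ onto a dense open set $X^\circ\subset X$, such that $h\psi=f^lh$. It is *exceptional with CM* if $A$ can be chosen with complex multiplication, meaning that $\mathrm{End}(A)\otimes\mathbb Q$ contains an étale algebra of dimension $2\dim A$.

**Theorem 1.3.** *Let $f,g$ be commuting endomorphisms of a normal projective variety $X$ over $\overline{\mathbb Q}$. Suppose that $f^*L\simeq L^{\otimes d}$ and $g^*L\equiv qL$, with $L$ ample and $d,q\ge2$ coprime. Then $f$ is exceptional. Moreover, one can choose $(Y,\psi,h)$ and a dense open set $V\subset X^\circ$ so that $h$ is injective on $\psi^{-k}(\beta)$ for all $k\ge0$ and all $\beta\in h^{-1}(V)$.*

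The first assertion is the coprime case of [JSX26, Theorem 1.5], which is the only case we need.

#### Abelian backward orbits

Our goal is a new proof of the main theorem of [JSX26].

**Theorem 1.4** ([JSX26, Theorem 1.6]). *Let $f$ be a polarized endomorphism of a normal projective variety $X$ over a number field $K$, and let $\alpha\in X(K)$ be non-exceptional. The following are equivalent:*

1. *$\mathrm{Gal}(K_\infty(f,\alpha)/K)$ has an abelian subgroup of finite index;*
2. *$\alpha$ is preperiodic and $f$ is exceptional with CM.*

The link with Theorem 1.3 is the following statement.

**Theorem 1.5.** *In the setting of Theorem 1.4, let $f^*L\simeq L^{\otimes d}$ with $L$ ample, and suppose that $K_\infty(f,\alpha)/K$ is abelian. Then $\alpha$ is preperiodic. Furthermore, an iterate of $f$ commutes with an endomorphism $g$ of $X_{\overline K}$ satisfying $g^*L\equiv qL$ for some $q\ge2$ prime to $d$.*

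### 1.2 Sketch of the proof

We keep three ideas from [JSX26]: applying Yuan's theorem to the Zariski closure of the pairs $(x,\sigma x)$ for a Frobenius element $\sigma$, reducing to commuting maps, and obtaining CM from Zarhin's theorem. The first also appears in [FP26, XY26], and the underlying congruence goes back to Amoroso and Dvornicich [AD00]. No result of [JSX26] is assumed.

**Step 1.** In [JSX26] the closure is a correspondence, which becomes a map only on a quotient of $X$. We show that a periodic component is already a graph. Two points in one of its fibres over the backward orbit have bounded height and are congruent at a large prime, so they coincide. This removes the equivalence relation, the quotient, the semiconjugacy theorem and the arithmetic Hodge index theorem.

**Step 2.** Two applications of the ramification formula show that $f$ is a covering of an orbifold. This extends an argument on $\mathbb P^1$ due to Ritt [Rit23] and Pakovich [Pak16]. Montel's theorem then shows that the orbifold group has polynomial growth, so it is virtually nilpotent. Here we follow the approach of Franks and Gromov to expanding maps [Fra70, Gro81].

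**Step 3.** The eigenvalues of the dynamics on this nilpotent group show that the corresponding cover is an AT-variety. Steps 2 and 3 replace the extension of Dinh–Sibony's theory [DS02] in [JSX26, §§4–5], with its normal forms, laminations, CR geometry and algebraization. Gromov's theorem is the one major input that we add.

**Step 4.** We deduce virtual abelianity from CM by a short computation in the étale fundamental group. This replaces the construction of Frobenius lifts on torsors in [JSX26, §7.1].

### Notations and Terminology

Varieties are integral, and are defined over $\overline{\mathbb Q}=\overline K\subset\mathbb C$ unless a number field is specified. Topological notions refer to complex points. The symbol $\equiv$ denotes numerical equivalence, and degrees of subvarieties are taken with respect to the polarization. We put $n=\dim X$ and assume $n\ge1$, since the theorems are trivial for a point.

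Replacing $f$ by an iterate changes neither $K_\infty(f,\alpha)$ nor the density of the backward orbit, because $f^{-k}(\alpha)=f^j(f^{-k-j}(\alpha))$. Condition (1) of Theorem 1.4 says that $K_\infty(f,\alpha)\subset (K')^{\mathrm{ab}}$ for some finite extension $K'/K$.

### Organization of the paper

Section 2 states the results we quote. Section 3 characterizes AT-varieties. Theorems 1.3, 1.5 and 1.4 are proved in Sections 4, 5 and 6, respectively.

## 2 Preliminary

### 2.1 Heights and equidistribution

Let $f$ be $d$-polarized over $K$. After replacing $L$ by a power, we have $X\subset\mathbb P^N$ and $L=\mathcal O(1)$, and $f$ is given by a tuple $\tilde f$ of forms of degree $d$ without common zero on $X$. The canonical height satisfies $\hat h\circ f=d\hat h$ and $|\hat h-h_{\mathrm W}|\le c$, where $h_{\mathrm W}$ is the Weil height and $c$ is a constant. It is nonnegative and vanishes exactly at the preperiodic points.

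Let $v$ be a finite place of $K$ with residue field $\mathbb F_q$. For a place $w\mid v$ of $\overline K$, we give a uniformizer of $K_v$ the absolute value $1/q$. With maximum norms, put
$$\delta_w(x,y)=\frac{\max_{i,j}|x_iy_j-x_jy_i|_w}{\|x\|_w\|y\|_w}.$$
This is an ultrametric on $\mathbb P^N$. Suppose that $y\ne y'$ and $\delta_w(y,y')\le\delta$ for all $w\mid v$. The product formula for a nonzero minor gives Liouville's inequality
$$\log(1/\delta)\le[K:\mathbb Q]\,\big(h_{\mathrm W}(y)+h_{\mathrm W}(y')+\log2\big).\tag{2.1}$$

Call $v$ *good* if $\|\tilde f(z)\|_w=\|z\|_w^d$ on the cone over $X$ for all $w\mid v$. By the Nullstellensatz, almost all places are good. At a good place the canonical metric is the standard model metric.

**Theorem 2.1** (Yuan [Yua08, Theorem 3.1], with the measure of [CL06]). *Let $W\subset X\times X$ be a subvariety invariant under an iterate of $f\times f$, defined over a finite extension $K'$ of $K$. Let $(x_i,y_i)\in W(\overline K)$ satisfy $\hat h(x_i)+\hat h(y_i)\to0$. Assume the sequence is generic, that is, each proper subvariety of $W$ contains only finitely many terms. Let $w$ lie over a good place.*

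*Then the Galois orbits over $K'$ equidistribute in the Berkovich space $W_w^{\mathrm{an}}$. The support of the limit measure is the set of Shilov points of the model obtained by closing $W$ in $\mathbb P^N\times\mathbb P^N$.*

**Corollary 2.2.** *In this situation, let $v$ be good and let $t$ be a form of bidegree $(a,b)$. Put $\|t\|_w=|t(x,y)|_w/(\|x\|_w^a\|y\|_w^b)$. If $\|t\|_w\le\delta$ at every $(x_i,y_i)$ for all $w\mid v$, then $\|t\|_w\le\delta$ on $W_w^{\mathrm{an}}$ for all $w\mid v$.*

*Proof.* The bound holds on the Galois orbits, hence by continuity at the Shilov points. The function $\|t\|_w$ attains its maximum at one of these points [Ber90, Proposition 2.4.4]. ∎

### 2.2 Groups and abelian varieties

**Theorem 2.3** (Gromov [Gro81]). *A finitely generated group of polynomial growth has a nilpotent subgroup of finite index.*

**Theorem 2.4** (Zarhin [Zar87, Theorem 1]). *A $K$-simple abelian variety with infinitely many torsion points over $K^{\mathrm{ab}}$ has complex multiplication.*

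A finitely generated torsion-free nilpotent group $\Gamma$ has a complex Malcev Lie algebra $\mathfrak g$. This construction is an exact functor, and $\mathfrak g/[\mathfrak g,\mathfrak g]=H_1(\Gamma,\mathbb C)$.

### 2.3 Facts from algebraic geometry

We use resolution of singularities and the following standard facts.

- **Purity** [SGA1, Exposé X]. A finite surjection from a normal variety to a smooth one is étale if it is unramified in codimension one.
- **Abhyankar's lemma** [SGA1, Exposé X]. Along a prime divisor, the ramification index of a compositum of finite covers is the least common multiple of the indices of the factors.
- **Riemann existence** [SGA1, Exposés XII–XIII]. Finite topological covers of a variety, and maps between such covers, are algebraic over $\overline{\mathbb Q}$.
- **Generic triviality** [Ver76, Corollaire 5.1]. A dominant morphism is a topological fibre bundle over a dense Zariski open set.
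- **Negativity** [KM98, Lemma 3.39]. On a resolution of a normal projective variety, a numerically trivial exceptional divisor is zero.

Finally, if $f$ is surjective and $U$ is Zariski open, then
$$f(U)=U\quad\Longrightarrow\quad f^{-1}(U)=U.\tag{2.2}$$
Indeed, the increasing chain $f^{-k}(U)$ stabilizes, and we apply $f^k$ to $f^{-k-1}(U)=f^{-k}(U)$.

## 3 Étale endomorphisms and AT-varieties

### 3.1 Étale systems

**Definition 3.1.** An *étale system* $(Y,\psi,o)$ consists of a smooth variety $Y$, a finite étale endomorphism $\psi$, and a fixed point $o$. We require $\psi$ to extend to a $d$-polarized endomorphism of a normal projective compactification $\overline Y$. A morphism of systems is a morphism of pointed varieties commuting with the endomorphisms.

Thus $\deg\psi=d^{\dim Y}$, and $Y$ is totally invariant in $\overline Y$. A smooth closed $\psi$-invariant subvariety through $o$ is again an étale system, compactified by the normalization of its closure.

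The next two lemmas use familiar arguments about totally invariant sets; compare [JSX26, §3.2] and [JL26].

**Lemma 3.2.** *In an étale system, every backward orbit is Zariski dense.*

*Proof.* Since $\psi$ is open, the closure of a backward orbit contains its own preimage. Let $Z$ be the union of its components of maximal dimension $r$. Then $\psi^{-1}(Z)\subset Z$. As $\psi$ is étale, the projection formula gives $\deg\psi^{-1}(Z)=d^{\dim Y-r}\deg Z$. Hence $r=\dim Y$. ∎

**Lemma 3.3.** *Let $\Phi:(Y,\psi)\to(P,\psi_P)$ be a morphism of étale systems that is surjective on fundamental groups. Then $\Phi$ is a smooth surjective Serre fibration with connected fibres.*

*Proof.* Let $Y_k$ be the pullback to $Y$ of the cover $\psi_P^k:P\to P$. It is connected by hypothesis. Therefore $(\psi^k,\Phi):Y\to Y_k$, a map of connected finite étale covers of $Y$, is a surjective covering. In particular $\Phi(Y)$ contains a backward orbit of $\psi_P$, so $\Phi$ is dominant.

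Choose a dense Zariski open set $U\subset P$ over which $\Phi$ is a smooth surjective Serre fibration. The projection $Y_k\to P$ has the same properties over $U$, because maps from cubes lift along $Y\to Y_k$. This projection is the base change of $\Phi$ by the local isomorphism $\psi_P^k$, and the properties are local on the base. Hence $\Phi$ has them over $\psi_P^k(U)$.

These open sets cover $P$ by Lemma 3.2. The homotopy sequence shows that the fibres are connected. ∎

Let $\hat Y\to\overline Y$ be a resolution, isomorphic over $Y$, whose boundary $\bigcup D_j=\hat Y\setminus Y$ has simple normal crossings. Evaluating classes on small loops around the $D_j$ gives an exact sequence
$$0\to H^1(\hat Y,\mathbb Z)\to H^1(Y,\mathbb Z)\xrightarrow{\ \mathrm{res}\ }\bigoplus_j\mathbb ZD_j\xrightarrow{\ c_1\ }H^2(\hat Y,\mathbb Z).\tag{3.1}$$
A unit $u:Y\to\mathbb C^*$ defines a class in $H^1(Y,\mathbb Z)$ with residue $\operatorname{div}u$.

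Let $\pi:Y\to A=\mathrm{Alb}(\hat Y)$ be the Albanese map with $\pi(o)=0$. Rational maps from $\hat Y$ to $A$ are morphisms, so $\pi\psi=\psi_A\pi$ for some $\psi_A\in\mathrm{End}(A)$. We say that an eigenvalue of modulus $d^{\,i/2}$ has *weight* $i$.

**Lemma 3.4.**

1. *The map $\psi_A$ is a $d$-polarized isogeny, and its eigenvalues on $H^1(A)=H^1(\hat Y)$ have weight $1$.*
2. *Some iterate $\psi^l$ acts on $H^1(Y)/H^1(\hat Y)$ as multiplication by $d^l$.*

*In particular, only the weights $1$ and $2$ occur in $H_1(Y,\mathbb C)$.*

*Proof.* We may assume $m=\dim Y\ge1$.

(1) We use Serre's argument [Ser60]. Let $L$ be the pullback to $\hat Y$ of the polarization. Its Chern class is represented by a semipositive form that is positive on a dense open set. Hence
$$Q(a,b)=\int_{\hat Y}a\wedge b\wedge c_1(L)^{m-1}$$
polarizes the Hodge structure $H^1(\hat Y,\mathbb Z)$. Computing on a resolution of the rational map $\psi$ gives $d^{m-1}Q(\psi^*a,\psi^*b)=d^mQ(a,b)$.

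So $\psi_A$ multiplies $Q$ and its dual form by $d$. This gives the weights, and also a symmetric ample line bundle $H$ on $A$ with $\psi_A^*H\equiv dH$. The difference $\psi_A^*H-dH$ is symmetric and lies in $\mathrm{Pic}^0(A)$, so it is killed by $2$. Thus $2H$ polarizes $\psi_A$.

(2) The map $\psi$ permutes the prime divisors of $\overline Y$ lying outside $Y$. Replace it by an iterate fixing each such divisor $D$. Comparing degrees gives $\psi^*D=dD$.

For $a\in H^1(Y,\mathbb Z)$, the divisor $\mathrm{res}(\psi^*a-da)$ is therefore exceptional over $\overline Y$. It is numerically trivial by (3.1), hence zero by negativity. ∎

### 3.2 Systems with nilpotent fundamental group

**Theorem 3.5.** *Let $(Y,\psi,o)$ be an étale system such that $\pi_1(Y)$ is torsion-free and nilpotent. Then $\pi:Y\to A$ is an AT-variety, and some iterate $\psi^l$ is a $d^l$-lift.*

The torsor constructed below is a version of Betts's quadratic Albanese variety [Bet25]. For related results on nilpotent fundamental groups see [Rog25, CDHP26]. For polarized endomorphisms under hypotheses on the singularities see [MYY24].

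*Proof.* **Step 1: weights.** The Albanese map is surjective on $\pi_1$, so Lemma 3.3 applies to it. Write $F_b=\pi^{-1}(b)$ and $F=F_0$. Then $F$ is an étale system. Since $\pi_2(A)=0$, we have $\pi_1(F)=\ker(\pi_1(Y)\to\pi_1(A))$.

Let $\mathfrak f\subset\mathfrak g$ be the Malcev algebras of $\pi_1(F)\subset\pi_1(Y)$. The eigenvalues of $\psi_*$ on $\mathfrak g$ are products of its eigenvalues on $H_1(Y,\mathbb C)$. Grouping generalized eigenspaces by weight gives
$$\mathfrak g=\bigoplus_{i\ge1}\mathfrak g_i,\qquad[\mathfrak g_i,\mathfrak g_j]\subset\mathfrak g_{i+j}.$$
By Lemma 3.4, $\mathfrak g_1$ maps isomorphically to $H_1(A,\mathbb C)$. Hence $\mathfrak f=\mathfrak g_{\ge2}$.

Now apply Lemma 3.4 to $F$. The space $H_1(F,\mathbb C)=\mathfrak f/[\mathfrak f,\mathfrak f]$ must be pure of weight $2$. This has three consequences.

- We have $H^1(\hat F)=0$, so $c_1$ is injective on $\mathrm{Pic}(\hat F)$. By (3.1), every class in $H^1(F,\mathbb Z)$ comes from a unit.
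- After replacing $(\psi,d)$ by $(\psi^l,d^l)$, we have $\psi^*=d$ on $H^1(F,\mathbb Z)$.
- The subspace $[\mathfrak g,\mathfrak f]\subset\mathfrak g_{\ge3}$ maps to zero in $H_1(F,\mathbb C)$. So the local system $b\mapsto H^1(F_b,\mathbb Z)$ is constant.

Fix a basis $\xi_1,\dots,\xi_r$ of this local system. Then $\psi^*\xi_i=d\xi_i$.

**Step 2: the torsor.** Choose a dense Zariski open set $A'\subset A$ over which $\hat Y$ and all its boundary strata are smooth. Over $A'$, the fibres $\hat F_b$ of $\hat Y$ with their boundaries form a topologically locally trivial family.

By Lemma 3.2, some $b\in A'$ lies in some $\ker\psi_A^k$. The finite cover $\psi^k:F_b\to F$ induces an injection on $H^1(\,\cdot\,,\mathbb Q)$, which is bijective because the dimensions agree. Thus units span $H^1(F_b,\mathbb Q)$. A unit without residues is constant, so $H^1(\hat F_b)=0$. This vanishing then holds for every $b\in A'$.

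The residues of $\xi_i$ are locally constant along the boundary. Hence there is a divisor $E_i$ supported on $\hat Y\setminus Y$ that restricts to $\mathrm{res}(\xi_i)$ on each $\hat F_b$, for $b\in A'$. These restrictions are principal by (3.1). By the seesaw principle, after shrinking $A'$, there is a rational function $u_i$ on $Y$ with divisor $E_i$ over $A'$. On $F_b$ it is a unit with class $\xi_i$.

The divisor of $u_i$ on $Y$ is vertical. Since $\pi$ is smooth with connected fibres, it equals $\pi^*C_i$ for a divisor $C_i$ on $A$. The $u_i$ therefore define a morphism over $A$,
$$\Phi:Y\longrightarrow P:=\mathcal O(-C_1)^\times\times_A\cdots\times_A\mathcal O(-C_r)^\times,$$
where ${}^\times$ denotes the complement of the zero section. On fibres, $\Phi$ induces an isomorphism on $H^1(\,\cdot\,,\mathbb Z)$. So $\Phi$ is surjective on $\pi_1$, and the kernel has Malcev algebra $[\mathfrak f,\mathfrak f]$.

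**Step 3: the lift.** On a general fibre, $\psi^*u_i/u_i^d$ is a unit with zero class, hence a constant. Thus $\psi^*u_i=a_iu_i^d$ for a rational function $a_i$ on $A$, and $\operatorname{div}a_i=\psi_A^*C_i-dC_i$. It follows that
$$\psi_P(b,t_1,\dots,t_r)=\big(\psi_A(b),\,a_1(b)t_1^d,\dots,a_r(b)t_r^d\big)$$
defines a $d$-lift of $P$ with $\Phi\psi=\psi_P\Phi$.

The map $\psi_P$ extends to the associated $(\mathbb P^1)^r$-bundle. The boundary divisor $\partial$ is relatively ample and satisfies $\psi_P^*\partial=d\partial$. Adding a large multiple of a polarization of $\psi_A$ shows that $P$ is an étale system.

**Step 4: conclusion.** By Lemma 3.3, $\Phi$ is a smooth fibration with connected fibres. Its fibre $F'$ through $o$ is an étale system. Since $\pi_2(P)=0$, the group $\pi_1(F')$ is the kernel of $\Phi_*$, with Malcev algebra $[\mathfrak f,\mathfrak f]\subset\mathfrak g_{\ge4}$.

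Lemma 3.4 forces $H_1(F',\mathbb C)=0$, so the torsion-free nilpotent group $\pi_1(F')$ is trivial. The covering $\psi|_{F'}$ then has degree $d^{\dim F'}=1$, and $F'$ is a point. Hence $\Phi$ is étale and bijective, so it is an isomorphism. ∎

## 4 Commuting endomorphisms of coprime degrees

In this section we prove Theorem 1.3 and keep its notation.

### 4.1 An invariant orbifold

Write $e_u(D)$ for the ramification index of a finite map $u$ along a prime divisor $D$ of its source.

**Proposition 4.1.** *There is a function $m$ from the prime divisors of $X$ to $\{1,2,\dots,\infty\}$, equal to $1$ for all but finitely many divisors, such that $m(fD)=e_f(D)\,m(D)$ for all $D$.*

*Proof.* For any function $m$ with these values that is almost everywhere $1$, put
$$\chi(m)=\deg K_X+\sum_D\Big(1-\frac1{m(D)}\Big)\deg D.$$
Let $(u,d_u)$ be $(f,d)$ or $(g,q)$. Pullback by $u$ multiplies degrees of Weil divisors by $d_u$. The ramification formula $K_X\sim u^*K_X+\sum(e_u(D)-1)D$ therefore gives
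$$(d_u-1)\chi(m)=\sum_D\Big(\frac1{m(D)}-\frac{e_u(D)}{m(uD)}\Big)\deg D.\tag{4.1}$$

Define $m_k(D)=\max\{e_{f^k}(E):f^k(E)=D\}$. This is nondecreasing in $k$, and
$$m_{k+1}(fD)\ge e_f(D)m_k(D),\qquad m_k(gD)\le e_g(D)m_k(D).\tag{4.2}$$
The first inequality is immediate. For the second, note that $f^k$ and $g$ have coprime degrees, so the square $f^kg=gf^k$ is Cartesian on function fields. Given $E$ with $f^kE=gD$, the valuations of $E$ and $D$ thus have a common extension. This is a prime divisor $E'$ with $gE'=E$ and $f^kE'=D$. Then
$$e_{f^k}(E)\le e_{f^k}(E)\,e_g(E')=e_g(D)\,e_{f^k}(E')\le e_g(D)\,m_k(D).$$

By (4.2), every term in (4.1) for $g$ and $m_k$ is nonpositive. So $\chi(m_k)\le0$, and at most $-2\deg K_X$ divisors have $m_k(D)>1$. Hence $m=\sup_km_k$ is almost everywhere $1$, and $\chi(m)\le0$.

By (4.2) again, every term in (4.1) for $f$ and $m$ is nonnegative. All these terms must therefore vanish. ∎

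Let $V$ be the smooth locus of $X$ with the divisors satisfying $m(D)>1$ removed. By Proposition 4.1 and purity, $f$ is étale over $V$ and $f^{-1}(V)\subset V$. Finite surjections of normal varieties are open, so the sets $f^k(V)$ form an increasing chain of open sets. Let $X^\circ=f^s(V)$ be its final member. By (2.2), $f^{-1}(X^\circ)=X^\circ$.

**Proposition 4.2.** *There is a simply connected complex manifold $M$ with a properly discontinuous action of a finitely generated group $\Gamma$ such that $M/\Gamma=X^\circ$. The quotient map $\Psi$ is a covering with group $\Gamma$ over $V$. There is also an automorphism $\Lambda$ of $M$ with*
$$\Psi\Lambda=f\Psi,\qquad\Lambda\Gamma\Lambda^{-1}\subset\Gamma.$$

*Proof.* Let $h_0=f^sp:Z\to X^\circ$ be the Galois closure of $f^s:X^\circ\to X^\circ$. Let $D$ be a prime divisor meeting $X^\circ$. Some divisor $E$ with $f^sE=D$ meets $V$, and every such $E$ has $e_{f^s}(E)=m(D)$. So $m(D)$ is finite. All other indices of $f^s$ over $D$ divide $m(D)$. By Abhyankar's lemma, $h_0$ has index exactly $m(D)$ over $D$.

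It follows that $p$ is unramified in codimension one over $V$. By purity, $p^{-1}(V)$ is smooth. Its Galois translates cover $Z$, so $Z$ is smooth.

Let $M$ be the universal cover of $Z$, and let $\Gamma$ consist of all lifts of elements of $\mathrm{Gal}(h_0)$. Since $h_0$ is étale over $V$, the assertions about $\Psi$ hold. In particular, $\Gamma$ contains every automorphism of $M$ preserving $\Psi$.

Both $h_0$ and $fh_0$ have index $m(D)$ along every divisor over $D$. By Abhyankar's lemma and purity, a normalized compositum of these two covers is finite étale over each. We obtain étale covers $p_1,p_2:Z'\to Z$ with $fh_0p_1=h_0p_2$. They lift to isomorphisms $\tilde p_1,\tilde p_2$ of universal covers, and $\Lambda=\tilde p_2\tilde p_1^{-1}$ satisfies $\Psi\Lambda=f\Psi$. Finally, $\Psi\Lambda\gamma\Lambda^{-1}=f\Psi\Lambda^{-1}=\Psi$ for $\gamma\in\Gamma$. ∎

### 4.2 Polynomial growth

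We use the Fubini–Study form $\omega$ and its distance on $X\subset\mathbb P^N$. The next proof uses Ueda's device of lifting inverse branches to the cone [Ued98].

**Lemma 4.3.** *The maps $\Psi\Lambda^{-k}\gamma\Lambda^j:M\to X$, for $\gamma\in\Gamma$ and $0\le j\le k$, form a normal family.*

*Proof.* On the punctured cone over $X$ we have $\log\|\tilde f(z)\|=d\log\|z\|+O(1)$. Telescoping gives $d^{-k}\log\|\tilde f^k(z)\|=\log\|z\|+O(1)$, uniformly in $k$.

A member $\varphi$ of the family satisfies $f^k\varphi=f^j\Psi$. On a coordinate ball of $M$, fix a lift $\tilde\Psi$ of $\Psi$ to the punctured cone and choose a lift $\tilde\varphi$ of $\varphi$. After multiplying $\tilde\varphi$ by a $d^k$-th root of a nowhere vanishing function, we have $\tilde f^k\tilde\varphi=\tilde f^j\tilde\Psi$. Then
$$\log\|\tilde\varphi\|=d^{j-k}\log\|\tilde\Psi\|+O(1).$$
The lifts are thus locally uniformly bounded and bounded away from $0$. Montel's theorem applies. ∎

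The following lemma is known in greater generality. We give a direct proof, using an area count in the style of Briend and Duval [BD01].

**Lemma 4.4.** *The map $f$ has a repelling periodic point in $V$.*

*Proof.* Fix $x\in V(\overline{\mathbb Q})$ and a small ball $B\subset V$ around it. The $d^{nk}$ branches $\varphi:B\to V$ of $f^{-k}$ satisfy
$$\sum_\varphi\int_B\varphi^*\omega\wedge\omega^{n-1}\le\int_X\omega\wedge(f^k)^*\omega^{n-1}=d^{(n-1)k}\deg X.$$
So for at least two thirds of them the integral is $O(d^{-k})$.

Let $s_i$ be finitely many forms of one degree $\mu$ cutting out $X\setminus V$. The function $\lambda(y)=-\log\max_i(|s_i(y)|/\|y\|^\mu)$ is proper and bounded below on $V(\mathbb C)$. Fix a number field over which $f$, $x$ and the $s_i$ are defined. For $y\in V(\overline{\mathbb Q})$, the product formula for a nonzero $s_i(y)$ bounds the mean of $\lambda$ over the conjugates of $y$ by $O(h_{\mathrm W}(y)+1)$. The sets $f^{-k}(x)$ are Galois stable and of bounded height. Hence at least two thirds of the points $\varphi(x)$ lie in a compact subset of $V$ independent of $k$.

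For each $k$, choose a branch with both properties. On a fixed sheet of $\Psi$ over $B$, it has the form $\Psi\Lambda^{-k}\gamma_k$. By Lemma 4.3, a subsequence of these maps converges locally uniformly on $M$. The limit has zero derivative on that sheet, so it is a constant $b$, and $b\in V$.

Now restrict to a sheet over a small ball around $b$. For large $k$ in the subsequence, we obtain a branch of $f^{-k}$ that maps this ball into itself as a contraction. Its fixed point is repelling for $f^k$. ∎

Replace $f$ by an iterate with a repelling fixed point $a\in V$, and choose $o\in\Psi^{-1}(a)$. Replace $\Lambda$ by the corresponding power, composed with an element of $\Gamma$ so that $\Lambda o=o$. Proposition 4.2 and Lemma 4.3 remain valid. The point $a$ is algebraic, being an isolated fixed point. Put $\phi(\gamma)=\Lambda\gamma\Lambda^{-1}$.

**Proposition 4.5.** *The group $\Gamma$ has polynomial growth, and $\bigcap_k\phi^k(\Gamma)=1$.*

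*Proof.* Let $U\subset V$ be a small ball around $a$, and let $\tilde U$ be the sheet over $U$ containing $o$. Fix a finite symmetric generating set $S$ of $\Gamma$ and a compact connected set $Q\subset M$ containing $o$ and $So$.

The maps $\Psi\Lambda^{-k}$ tend to $a$ near $o$. By normality and the identity theorem, they do so locally uniformly on $M$. For large $k$, the connected set $\Lambda^{-k}Q$ contains $o$ and maps into $U$, so it lies in $\tilde U$ and shrinks to $o$. Since $o$ is attracting for $\Lambda^{-1}$, its diameter in a chart is $O(\rho^k)$ for some $\rho<1$.

By Lemma 4.3, the maps $\Psi\Lambda^{-k}\gamma\Lambda^k$ are uniformly Lipschitz near $o$. Applying them to $\Lambda^{-k}Q$ gives a constant $C$ such that
$$\operatorname{diam}\Psi\Lambda^{-k}(\gamma Q)\le C\rho^k\qquad(\gamma\in\Gamma,\ k\ge0).$$

Let $\gamma$ have word length at most $r$, where $r\ge2$. Then $o$ and $\gamma o$ lie in a connected union of at most $r$ translates of $Q$. The image of this union under $\Psi\Lambda^{-k}$ contains $a$ and has diameter at most $Cr\rho^k$. It lies in $U$ once $k\ge C'\log r$, for a suitable constant $C'$. Connectedness then gives $\Lambda^{-k}\gamma o\in\tilde U$.

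The map $\Psi$ is injective on $\tilde U$, and $o$ has trivial stabilizer. So for $k\ge C'\log r$ the map
$$\gamma\longmapsto\Psi(\Lambda^{-k}\gamma o)\in f^{-k}(a)\tag{4.3}$$
is injective on the ball of radius $r$ in $\Gamma$. Taking the least such $k$, this ball has at most $d^{nk}=r^{O(1)}$ elements.

Finally, (4.3) sends all of $\phi^k(\Gamma)$ to $a$. Its injectivity on balls gives the second assertion. ∎

### 4.3 Proof of Theorem 1.3

By Theorem 2.3, $\Gamma$ has nilpotent normal subgroups of finite index. Let $\Gamma_0$ be one of smallest index. A product of two nilpotent normal subgroups is nilpotent, so $\Gamma_0$ contains all of them. The subgroup $\phi^{-1}(\Gamma_0)$ is nilpotent and normal, of index at most $[\Gamma:\Gamma_0]$. Hence $\phi^{-1}(\Gamma_0)=\Gamma_0$, and $\phi$ induces an automorphism $\bar\phi$ of $G=\Gamma/\Gamma_0$.

The torsion elements of $\Gamma_0$ form a finite group, which the injection $\phi$ maps onto itself. By Proposition 4.5 this group is trivial. Thus $\Gamma_0$ acts freely on $M$, and $Y=M/\Gamma_0$ is a manifold with fundamental group $\Gamma_0$.

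The manifold $Y$ is a finite quotient of the finite étale cover $M/(\Gamma_0\cap\pi_1(Z))$ of $Z$. By Riemann existence it is a smooth variety, and $\Psi$ induces a finite Galois cover $h:Y\to X^\circ$ with group $G$.

The map $\Lambda$ induces a local isomorphism $\psi:Y\to Y$ with $h\psi=fh$. Over $V$, it is a map between the finite étale covers $fh$ and $h$, so it is algebraic. It extends to the normalization $\overline Y$ of $X$ in the function field of $Y$, where the pullback of $L$ polarizes it. As $X^\circ$ is totally invariant, $(Y,\psi)$ is an étale system, pointed by the image of $o$. Theorem 3.5 now shows that $f$ is exceptional.

For the last assertion, let $h(\beta)\in V$, and suppose that $y$ and $\gamma y$ both lie in $\psi^{-k}(\beta)$, with $\gamma\in G$. Then $\bar\phi^k(\gamma)\beta=\beta$. Since $G$ acts freely over $V$ and $\bar\phi$ is injective, $\gamma=1$. ∎

## 5 An endomorphism from Frobenius

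In this section we prove Theorem 1.5. Write $K_\infty=K_\infty(f,\alpha)$, which is assumed abelian over $K$. We use the notation of Section 2.1.

### 5.1 Choice of a prime

**Lemma 5.1.** *There are an integer $e\ge1$ and infinitely many places $v$ of $K$ such that the residue cardinality $q$ is prime to $d$ and the ramification index of $v$ in every finite subextension of $K_\infty/K$ divides $e$.*

*Proof.* Put $R=(d^n)!$. Fibres of $f$ have at most $d^n$ points. So the Galois group of $K(f^{-k-1}(\alpha))$ over $K(f^{-k}(\alpha))$ embeds in a product of symmetric groups of order dividing $R$. Hence the degrees of finite subextensions of $K_\infty/K$ involve only primes dividing $R$.

The cyclotomic character of $K$ has open image in $\prod_{\ell\mid R}\mathbb Z_\ell^\times$. This image contains $1+e$ for a sufficiently large power $e$ of $R$. By Chebotarev's theorem, infinitely many $v$ satisfy $q\equiv1+e\pmod{eR}$.

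Such a place is prime to $R$, so it is tame in each finite subextension. Frobenius acts on the cyclic tame inertia group by the $q$-th power. Since the extension is abelian, the order of this group divides $q-1$. As $(q-1)/e$ is prime to $R$, that order divides $e$. ∎

Fix a good place $v$ as in the lemma, with $q\ge3$ and
$$\frac{\log q}{e}>[K:\mathbb Q]\,(2c+\log2).\tag{5.1}$$

Choose a Frobenius element $\sigma\in\mathrm{Gal}(K_\infty/K)$ at one place over $v$. The group is abelian, so $\sigma$ is a Frobenius element at every place over $v$. Write $x^{[q]}=[x_0^q:\dots:x_N^q]$. For $x\in X(K_\infty)$, the points $\sigma x$ and $x^{[q]}$ have the same reduction. The bound on ramification therefore gives
$$\delta_w(\sigma x,x^{[q]})\le q^{-1/e}\qquad\text{for all }w\mid v.\tag{5.2}$$

### 5.2 Proof of Theorem 1.5

**Step 1: a periodic correspondence.** Let $\Sigma=\{(x,\sigma x):x\in f^{-\infty}(\alpha)\}$. The finite map $f\times f$ sends $\Sigma$ into $\Sigma\cup\{(f\alpha,f\alpha)\}$. Some components of the Zariski closure of $\Sigma$ over $\overline K$ dominate the first factor. Among these, the ones of largest dimension are mapped to one another. So one of them, say $W$, is invariant under $(f\times f)^l$ for some $l\ge1$.

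The set $\Sigma\cap W$ is dense in $W$. Since $\overline K$ is countable, it contains a generic sequence. Its heights tend to $0$, because $\hat h=d^{-k}\hat h(\alpha)$ on the finite set $f^{-k}(\alpha)$. Apply Corollary 2.2 to (5.2) and the forms $y_ix_j^q-y_jx_i^q$. We obtain
$$\delta_w(y,x^{[q]})\le q^{-1/e}\qquad\text{on }W_w^{\mathrm{an}},\text{ for all }w\mid v.\tag{5.3}$$

**Step 2: heights on $W$.** Let $p_1,p_2:W\to X$ be the projections, and put $L_i=p_i^*L$. By (5.3), any curve in $W$ specializes at $w$ to a cycle on the graph of $x\mapsto x^{[q]}$. The bundle $\mathcal O(-q,1)$ is trivial on that graph, and specialization preserves degrees. Hence $L_2\equiv qL_1$. As $L_1+L_2$ is ample, so is $L_1$. Thus $p_1$ is finite.

The bundles $L_2-(q-1)L_1$ and $(q+1)L_1-L_2$ are ample as well. So the functions $\hat h(y)-(q-1)\hat h(x)$ and $(q+1)\hat h(x)-\hat h(y)$ are bounded below on $W(\overline K)$. The map $(f\times f)^l$ multiplies both by $d^l$, so both are nonnegative:
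$$(q-1)\hat h(x)\le\hat h(y)\le(q+1)\hat h(x)\qquad\text{on }W(\overline K).\tag{5.4}$$

At a point $(x,\sigma x)\in\Sigma\cap W$ the two heights agree. Since $q\ge3$, they vanish. Hence $\alpha$ is preperiodic, and $\hat h=0$ on $f^{-\infty}(\alpha)$.

**Step 3: $W$ is a graph.** Let $x\in f^{-\infty}(\alpha)$, and let $(x,y)$ and $(x,y')$ lie in $W$. By (5.4), $y$ and $y'$ have canonical height $0$, hence Weil height at most $c$. By (5.3), $\delta_w(y,y')\le q^{-1/e}$ for all $w\mid v$. Liouville's inequality (2.1) and the choice (5.1) force $y=y'$.

The finite surjection $p_1$ thus has one-point fibres over a Zariski dense set, so it is birational. Since $X$ is normal, it is an isomorphism. The endomorphism $g=p_2p_1^{-1}$ commutes with $f^l$ and satisfies $g^*L\equiv qL$. ∎

## 6 Abelian backward orbits

### 6.1 Complex multiplication

**Proposition 6.1.** *Let $\psi$ be a $d$-lift of an AT-variety $\pi:Y\to A$ over $K$, and let $\beta\in Y(K)$.*

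1. *If $K_\infty(\psi,\beta)/K$ is abelian, then $A$ has complex multiplication.*
2. *If $A$ has complex multiplication over $\overline K$ and $\beta$ is preperiodic, then $K_\infty(\psi,\beta)/K$ is virtually abelian.*

*Proof.* (1) This is the argument of [JSX26, §7.1]. The map $\psi$ sends each fibre of $\pi$ onto a fibre, so $\pi(\psi^{-k}(\beta))$ is a full coset of $\ker\psi_A^k$. Taking differences gives $\ker\psi_A^k\subset A(K^{\mathrm{ab}})$.

The union of these kernels is dense by Lemma 3.2. Every $K$-simple quotient of $A$ therefore has infinitely many torsion points over $K^{\mathrm{ab}}$, and has CM by Theorem 2.4. Since $A$ is isogenous to a product of such quotients, it has CM.

(2) Replacing $\beta$ by a forward image only enlarges the field. After passing to an iterate, we may thus assume $\psi(\beta)=\beta$.

Enlarge $K$ so that $T$ splits and the CM algebra $E$ acts over $K$. Each $V_\ell A$ is free of rank one over $E\otimes\mathbb Q_\ell$, so the Galois action on it is abelian.

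The topological fundamental group of $Y$ is a central extension of $\pi_1(A)$ by $\pi_1(T)$. Profinite completion is exact on finitely generated nilpotent groups. Hence $\Pi=\pi_1^{\text{ét}}(Y_{\overline K},\beta)$ is a central extension
$$1\to\hat{\mathbb Z}(1)^{\dim T}\to\Pi\to\hat TA\to1,\qquad\hat TA=\prod_\ell T_\ell A.$$
The Galois group of $K$ acts on this sequence and commutes with $\psi_*$. The map $\psi_*$ acts as $d$ on the left and as $\psi_A$ on the right.

Let $\tau\in\mathrm{Gal}(\overline K/K^{\mathrm{ab}})$. It acts trivially on both ends. So $x\mapsto\tau(x)x^{-1}$ induces a homomorphism $\kappa:\hat TA\to\hat{\mathbb Z}(1)^{\dim T}$ with $\kappa\circ(\psi_A-d)=0$.

The eigenvalues of $\psi_A$ have modulus $\sqrt d$. Thus $\psi_A-d$ is an isogeny, and its image in $\hat TA$ has finite index. The target of $\kappa$ is torsion-free, so $\kappa=0$. Therefore $\tau$ acts trivially on $\Pi$, and hence on the Galois sets $\psi^{-k}(\beta)\simeq\Pi/\psi_*^k\Pi$. ∎

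### 6.2 Proof of Theorem 1.4

**(1) implies (2).** After enlarging $K$, the extension $K_\infty(f,\alpha)/K$ is abelian. By Theorem 1.5, $\alpha$ is preperiodic and Theorem 1.3 applies to an iterate of $f$. We obtain $Y\to A$, $\psi$, $h$ and $V$ with $h\psi=f^lh$.

Since $\alpha$ is non-exceptional, there is a point $\beta\in Y$ with $h(\beta)\in V\cap f^{-\infty}(\alpha)$. Enlarge $K$ so that all these data are defined over it. The map $h$ embeds each $\psi^{-k}(\beta)$ into $f^{-\infty}(\alpha)$, compatibly with the Galois action. So $K_\infty(\psi,\beta)/K$ is abelian, and $A$ has CM by Proposition 6.1(1).

**(2) implies (1).** Take data as in Definition 1.2 with $A$ of CM type, and replace $f$ by $f^l$. Then $f(X^\circ)=X^\circ$, so $X^\circ$ is totally invariant by (2.2). The dense set $f^{-\infty}(\alpha)$ meets $X^\circ$, hence lies in it. Consequently
$$f^{-\infty}(\alpha)=\bigcup_{\beta\in h^{-1}(\alpha)}h\big(\psi^{-\infty}(\beta)\big).$$
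Since $h$ is finite and $\alpha$ is preperiodic, the finitely many points $\beta$ are preperiodic. By Proposition 6.1(2), the right side lies in $X((K')^{\mathrm{ab}})$ for some finite extension $K'/K$. ∎

### One-dimensional case

For the Andrews–Petsche conjecture, Ritt's theorem can replace Sections 3 and 4. Let $f$ be a polynomial, let $\alpha$ be non-exceptional, and suppose $K_\infty(f,\alpha)/K$ is abelian. By Theorem 1.5, $\alpha$ is preperiodic and an iterate of $f$ commutes with a map of coprime degree. Commuting rational maps of degree at least two without a common iterate are power, Chebyshev or Lattès maps [Rit23]. So a Möbius map $\varphi$ conjugates $f$ to $x^d$ or to $\pm T_d$.

As in [JSX26], $\varphi$ sends the infinite set $f^{-\infty}(\alpha)\subset\mathbb P^1(K^{\mathrm{ab}})$ to points $\zeta$, respectively $\zeta+\zeta^{-1}$, with $\zeta$ a root of unity. Three such points determine $\varphi$, so it is defined over $K^{\mathrm{ab}}$. Hence $(f,\alpha)$ is $K^{\mathrm{ab}}$-conjugate to $(x^d,\zeta)$ or $(\pm T_d,\zeta+\zeta^{-1})$, as conjectured.
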